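# Homogeneous Loop Quantum Cosmology: Global Stability and the Role of Lattice Refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** A loop quantization of all diagonal Bianchi class A models is presented for which every solution of the constraint obeys an explicit bound at all later volumes. The growth is at most logarithmic, except in Bianchi IX, where it is at most that of Wheeler–DeWitt tunnelling. Both rates are optimal. Solutions converge to Wheeler–DeWitt solutions with an error proportional to the area gap, the evolution is non-singular, and the energy density is a bounded operator. The construction refines the anisotropy lattice by successive subdivision. Some such step is needed: a general class of constraints built from exact improved-dynamics holonomies, including the standard Bianchi I constraint, is shown to be unstable.

## I. Introduction

In homogeneous models the Hamiltonian constraint of loop quantum gravity becomes a difference equation which can be studied in detail. It should stay regular at the classical singularity and be approximated by the Wheeler–DeWitt equation at large volume. That approximation should also survive the evolution, so there must be no rapidly growing solutions [2]. Bojowald, Date and Vandersloot [1] proposed one constraint for all diagonal Bianchi class A models and argued that it meets these three requirements. Their continuum approximation rests on a Taylor expansion, and their stability argument on a local reduction to ordinary difference equations.

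The fixed holonomy lengths of [1] have since been replaced by the improved dynamics, in which edges have fixed physical length [3]. This has been done for the Bianchi I [4], II and IX [5,6] models, with decoupling of zero volume and a formal Wheeler–DeWitt limit. Stability has fared less well. Growing modes were found in locally rotationally symmetric models [7], where they depend on the lattice refinement [8], and in an explicit recursion scheme for the improved Bianchi I equation [9]. The volume evolution of the latter is determined by its initial data, since the leading coefficient is injective [10], but this gives no bound on the solutions. We know of no loop quantization of the class A models for which such a bound, or convergence to Wheeler–DeWitt solutions, has been proved.

Here we construct one and prove both. The bound covers all data, including data oscillating on the Planck scale, and involves no freezing of coefficients. We also show that the equations of [1] and [4] do not have this property.

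Several ingredients are known. The spin connection is treated as in [1,6]. Volume and anisotropies have been treated separately in [11]. Our recursion has the Crank–Nicolson form, and convergence follows from stability in the manner of Lax and Richtmyer [12]. The basic estimate is a discrete operator version of the Sonin–Pólya monotonicity argument [13]. The new element is a lattice refinement which makes that argument available.

In Section II we recall the models and formulate the stability criterion. In Section III we present the constraint, establish its properties, and prove the obstruction for exact improved-dynamics holonomies. In Section IV we show that the growth found for Bianchi IX cannot be avoided.

## II. Diagonal Bianchi Class A Models

### A. Classical framework

The spatial metric is $\sum_I a_I^2(\omega^I)^2$, with structure constants $C^I_{JK}=\epsilon_{(I)JK}n^I$. The size of the fiducial cell is absorbed in the $n^I$. In the conventions of [4], $p^1=a_2a_3$ and cyclically, $\{c_I,p^J\}=8\pi G\gamma\delta_I^J$, and $c_I-\Gamma_I=\gamma\dot a_I$, where $\Gamma_I$ is the spin connection. Write
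$$a_I=V^{1/3}e^{\beta_I},\qquad \beta\in P:=\{\beta\in\mathbb R^3:\beta_1+\beta_2+\beta_3=0\}.$$
The spatial scalar curvature is $-6V^{-2/3}U(\beta)$, where
$$U=\frac1{12}\Big(\sum_Iq_I^2-2\sum_{I<J}q_Iq_J\Big),\qquad q_I=n^Ie^{2\beta_I}.$$
It satisfies
$$U\ge-U_0,\qquad U_0=\begin{cases}\frac14|n^1n^2n^3|^{2/3}&\text{for Bianchi IX},\\ 0&\text{otherwise.}\end{cases}\tag1$$
Indeed, outside Bianchi IX one may assume $q_1,q_2\ge0\ge q_3$, and then $12U=(q_1-q_2)^2+q_3^2-2q_3(q_1+q_2)\ge0$. For Bianchi IX, apply Schur's inequality $\sum A_I^3+3A_1A_2A_3\ge\sum_{I<J}A_IA_J(A_I+A_J)$ to $A_I=|q_I|^{2/3}$ and use $A_I+A_J\ge2\sqrt{A_IA_J}$. Equality holds at $q_1=q_2=q_3$.

Let $\Delta$ be the area gap, $\ell=\gamma\sqrt\Delta$ and $\rho_c=3/(8\pi G\ell^2)$. Edges of physical length $\sqrt\Delta$ give the angles $\vartheta_I=\sqrt\Delta\,(c_I-\Gamma_I)/a_I=\ell\dot a_I/a_I$. With $b=\frac13\sum_I\vartheta_I$, the Hamiltonian constraint reads
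$$b^2=\frac1{18}\sum_{I<J}(\vartheta_I-\vartheta_J)^2+\ell^2V^{-2/3}U+r,\qquad r=\rho/\rho_c .\tag2$$

Matter is described by a smooth function $\rho(V)\ge0$ with $\rho<\rho_c$ at large $V$. We impose the dominant energy condition, which says that
$$\rho\ \text{ is non-increasing},\qquad Q:=\tfrac{8\pi G}3V^2\rho\ \text{ is non-decreasing}.\tag3$$
This includes vacuum, dust, radiation, a sub-Planckian cosmological constant $\Lambda\ge0$, and each momentum sector of a massless scalar field.

We use units $4\pi G\hbar=1$. With $t=\ln V$, the Wheeler–DeWitt equation is
$$\partial_t^2\Psi+\Big(-\tfrac23\nabla_\beta^2+V^{4/3}U+Q\Big)\Psi=0.\tag4$$

### B. Loop quantization

#### 1. States and holonomies

A gauge invariant state on non-degenerate triads is a function of $\beta$ and of the oriented volume $V\ne0$, with the discrete inner product. At fixed $V$ it belongs to $\mathcal K=\ell^2(P)$. Everything below also holds for $\mathcal K=L^2(P)$, a choice in the spirit of the integral Hilbert spaces of [14].

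One has $\Gamma_I=\partial\Phi/\partial p^I$ with $\Phi=\sum_Ip^I\Gamma_I$. Holonomies of $c-\Gamma$ are therefore obtained from those of $c$ by conjugation with the phase proportional to $\Phi$ that was used in [1]. We absorb this phase in the wave function, which changes no norms.

As in [3], holonomies with triad-dependent lengths act through the flows they generate on triad space. The Poisson brackets give two facts:

- $e^{\pm ib}$ shifts $V$ by $\ell$ at fixed $\beta$.
- $e^{\pm i\lambda(\vartheta_I-\vartheta_J)}$ shifts $\beta$ by $\lambda\eta\,(e_I-e_J)$ at fixed $V$, where $\eta(V)=2\ell/V$ and the $e_I$ are the standard basis of $\mathbb R^3$.

We write $T(y)$ for translation by $y\in P$. The operators representing $i\sin b$ and $\cos b$ are, for $u\neq0$,
$$(D\psi)(u)=\tfrac12[\psi(u+\ell)-\psi(u-\ell)],\qquad (M\psi)(u)=\tfrac12[\psi(u+\ell)+\psi(u-\ell)],$$
with $\psi(0):=0$.

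#### 2. The stability criterion

Consider an equation of order $2d$ for slices $\psi_n\in\mathcal K$, and its solutions on the slices $m,\dots,m+K+2d-1$. Let $\mathcal A(m,K)$ be the supremum of the ratio between the norm of the last $2d$ slices and that of the first $2d$.

**Definition.** The equation is *locally stable* if $\limsup_{m\to\infty}\mathcal A(m,K)$ grows subexponentially in $K$.

This expresses the requirement of [1,2] directly in terms of solutions. The test used there is weaker, because it treats the couplings to neighbouring lattice points in the non-evolving directions as prescribed inhomogeneities. A perturbation changes those terms as well.

The difference matters. Take the constant-coefficient equation of [1, Sec. III C], with the three triad labels $m_I$ of equal size, and insert $\exp(\frac i2\sum m_I\theta_I)$. With $\zeta_I=\sin\theta_I$ one finds
$$\zeta_1\zeta_2+\zeta_2\zeta_3+\zeta_3\zeta_1=\text{const},$$
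where the constant vanishes for vacuum Bianchi I. In that case $\zeta_2=-\zeta_1/(1+\zeta_1/2)$ gives $\zeta_3=2$. The amplitude is then multiplied by $2+\sqrt3$ whenever $m_3$ increases by two, even if $\theta_1$ and $\theta_2$ are arbitrarily small. For any value of the constant, $\zeta_3$ is unbounded near the line $\zeta_1+\zeta_2=0$. That equation therefore has exponentially growing modes.

## III. Hamiltonian Constraints for Bianchi Class A Models

We first define the shear term. For $h>0$ let
$$L_h=\frac2{9h^2}\sum_{I<J}\big[2-T(h(e_I-e_J))-T(h(e_J-e_I))\big].$$
At volume $V$, let $h$ be the integer power of two with $h\le\eta(V)<2h$, and set
$$L(V)=(1-w)L_h+wL_{2h},\qquad w=\tfrac13\big(\eta^2/h^2-1\big)\in[0,1).\tag5$$
One may think of a lattice whose edges are gradually being halved. The mean square step $(1-w)h^2+4wh^2$ equals the improved-dynamics value $\eta^2$ exactly.

For the curvature term put
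$$f_V(y)=\frac{V^{4/3}y}{1+\ell^2V^{-2/3}|y|},\qquad W(V)=f_V(U),\qquad Y=\frac{\ell^2}{V^2}(L+W).$$
The constraint operator is
$$\boxed{\;\ell^2\hat H=D^*\,|u|(1-r)\,D-M^*\,|u|(Y+r)\,M\;}\tag6$$
with $r$ and $Y$ evaluated at $|u|$. Degenerate triads are annihilated.

The same expression serves for all $n^I$. At small curvature it reduces to $V$ times the difference of the two sides of (2). The terms containing $r$ add up to a diagonal operator. For $Y=0$, (6) is the flat isotropic constraint in the ordering of [15], with the matter energy averaged over $V\pm\ell$.

The operator preserves the lattices $V_n=V_0+2n\ell$. Write $\psi_n=\psi(V_n)$ and $u_n=V_n+\ell$. Define
$$x=\ell^2V^{-2/3}U_0,\qquad S(V)=\tfrac32\sqrt{U_0}\,V^{2/3},\qquad \delta(V)=1-r(1+x).$$
The function $\delta$ is non-decreasing and eventually positive. In vacuum $\delta=1$. Let $\pi_n$ be the discrete version of $\partial_t\psi$ defined in (11) below.

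**Theorem 1.** *For every diagonal class A model, with matter satisfying (3), the constraint (6) has the following properties.*

*(i) Global stability. If $V_m>0$ and $\delta:=\delta(u_m)>0$, every solution satisfies, for all $n\ge m$,*
$$\|\psi_n\|\le e^{[S(V_n)-S(V_m)]/\sqrt\delta}\Big(\|\psi_m\|+\frac1\delta\ln\frac{V_n}{V_m}\,\|\pi_m\|\Big).\tag7$$
*Moreover $\limsup_m\mathcal A(m,K)=O(K)$, so the equation is locally stable.*

*(ii) Convergence. Let $0<V_a<V_b$, and let $\Psi$ solve (4) with smooth, compactly supported data at $V_a$. Let $\psi$ have the data $(\psi_m,\pi_m)=(\Psi,\partial_t\Psi)$ at the first lattice point $V_m\ge V_a$. As $\Delta\to0$,*
$$\max_{V_a\le V_n\le V_b}\|\psi_n-\Psi(V_n)\|=O(\Delta).\tag8$$

*(iii) Absence of singularities. Every step of the recursion is a bounded operation, down to the smallest volumes. The energy density operator satisfies $-\frac{11}3\rho_c\le\hat\rho\le\rho_c$.*

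In (ii), for $\mathcal K=\ell^2(P)$, we restrict $\Psi$ to the lattice generated by $h(V_b)(e_I-e_J)$, which contains all shifts that occur. The squared norm is multiplied by the area of a lattice cell, so that $\|\Psi\|$ tends to the $L^2$ norm.

Outside Bianchi IX one has $S=0$. A solution with $\pi_m=0$ then never exceeds its initial norm. The proof of the theorem occupies the next four subsections.

### A. Discrete evolution equation

We need two properties of the coefficients. The first is monotonicity. For any unitary $T$,
$$(1-T^2)^*(1-T^2)=(1-T)^*(1+T)^*(1+T)(1-T)\le4(1-T)^*(1-T),$$
so $0\le L_{2h}\le L_h$. As $\eta$ decreases from $2h$ to $h$, the operator (5) moves from $L_{2h}$ to $L_h$ along a straight line. Further, with $W_0=f_V(U_0)$,
$$W+W_0=\int_{-U_0}^{U}\frac{V^{4/3}\,dy}{(1+\ell^2V^{-2/3}|y|)^2}.$$
Together with (1), this shows that
$$L(V),\quad W(V)+W_0(V),\quad W_0(V)\quad\text{are non-negative and non-decreasing in }V.\tag9$$

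The second property is boundedness. We have $\|L\|\le8/(3h^2)$ with $h>\ell/V$. Also $|W|\le V^2/\ell^2$ and $\ell^2W_0/V^2=x/(1+x)$. Hence
$$\frac1{1+x}\le1+Y\le\frac{14}3.\tag{10}$$

Now let a subscript $n$ on $r$, $Y$, $D\psi$ or $M\psi$ denote evaluation at $u_n$, and set
$$\pi_n=\frac{|u_n|}\ell\big[(1-r_n)(D\psi)_n+(Y_n+r_n)(M\psi)_n\big].\tag{11}$$
The equation $\hat H\psi=0$ at $V_{n+1}$ says precisely that
$$\pi_{n+1}=\frac{|u_n|}\ell\big[(1-r_n)(D\psi)_n-(Y_n+r_n)(M\psi)_n\big].\tag{12}$$
Where $V_n>0$ and $r_n<1$, the sum and difference of (11) and (12) give
$$\psi_{n+1}-\psi_n=\frac{\tau_n}2(\pi_{n+1}+\pi_n),\qquad \pi_{n+1}-\pi_n=-\frac{\tau_n}2\Omega_n(\psi_{n+1}+\psi_n),\tag{13}$$
with
$$\tau_n=\frac{2\ell}{u_n(1-r_n)},\qquad \Omega_n=(1-r_n)(L+W+Q)(u_n).$$

### B. Continuum approximation

Let $\Psi$ be as in (ii), and put $\Pi=\partial_t\Psi$. Equation (4) is a wave equation with a smooth potential. For $V\in[V_a,V_b]$, therefore, $\Psi$ is smooth and supported in a fixed compact subset of $P$.

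On $P$ one has $\sum_{I<J}((e_I-e_J)\cdot\nabla)^2=3\nabla_\beta^2$. Since $h=O(\ell)$, Taylor's theorem gives $L\varphi=-\frac23\nabla_\beta^2\varphi+O(\ell^2)$, uniformly for $\varphi$ bounded in $C^4$. On compact sets we also have $W=V^{4/3}U+O(\ell^2)$, $r=O(\ell^2)$ and $\tau_n=2\ell/u_n+O(\ell^3)$.

Insert $(\Psi,\Pi)$ in (13) and expand about the midpoint $u_n$. The leading terms cancel by (4), and the next terms cancel by symmetry. The residuals $R_n$ and $R'_n$ of the two equations are thus uniformly $O(\ell^3)$, with support in a fixed compact set. The same estimate holds for the first two $\beta$-derivatives of $R_n$, and hence for $\Omega_nR_n$. In either norm,
$$\|R_n\|+\|R'_n\|+\|\Omega_nR_n\|=O(\ell^3).\tag{14}$$
Whether these errors accumulate is a question of stability.

### C. Stability

**Lemma.** *Let $\Omega_j$, $m\le j<n$, be bounded self-adjoint operators. Let $\tau_j>0$ and $\kappa_j\ge0$ satisfy $\tau_j\kappa_j<2$. Suppose that $\kappa_j$ is non-decreasing, and that $\Omega_j+\kappa_j^2$ is non-negative and non-decreasing. Then every solution of (13) obeys*
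$$\|\psi_n\|\le g\Big(\|\psi_m\|+\|\pi_m\|\sum_j\tau_j\Big),\qquad g=\prod_jg_j,\quad g_j=\frac{2+\tau_j\kappa_j}{2-\tau_j\kappa_j}.$$

*Proof.* Since $1+\tau_j^2\Omega_j/4\ge1-\tau_j^2\kappa_j^2/4>0$, each step of (13) can be solved in both directions. Substitution shows that step $j$ preserves $\|\pi\|^2+\langle\psi,\Omega_j\psi\rangle$. It also preserves the Wronskian $\langle\tilde\pi,\psi\rangle-\langle\tilde\psi,\pi\rangle$ of two solutions.

For $z=(\psi,\pi)$ define seminorms by
$$N_j(z)^2=\|\pi\|^2+\langle\psi,(\Omega_j+2\kappa_j^2)\psi\rangle\ \ge\ \|\pi\|^2+\kappa_j^2\|\psi\|^2.$$
They are non-decreasing in $j$. Along a solution,
$$\begin{aligned}\big|N_j(z_{j+1})^2-N_j(z_j)^2\big|&=\tau_j\kappa_j^2\,\big|\mathrm{Re}\langle\psi_{j+1}+\psi_j,\pi_{j+1}+\pi_j\rangle\big|\\&\le\tfrac12\tau_j\kappa_j\big(N_j(z_{j+1})+N_j(z_j)\big)^2 .\end{aligned}$$
Hence $N_j(z_j)\le g_jN_j(z_{j+1})$.

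Apply this to the solution $\tilde z$ with *final* value $\tilde z_n=(0,\xi)$. Iterating backwards and using $N_j\le N_{j+1}$, we get $\|\tilde\pi_j\|\le g\|\xi\|$ for $m\le j\le n$. The first equation of (13) then gives $\|\tilde\psi_m\|\le g\|\xi\|\sum_j\tau_j$. Conservation of the Wronskian yields
$$\langle\xi,\psi_n\rangle=\langle\tilde\pi_m,\psi_m\rangle-\langle\tilde\psi_m,\pi_m\rangle .$$
Taking the supremum over unit vectors $\xi$ proves the lemma. ∎

**Global bound.** For our constraint take $\kappa_j^2=(1-r_j)W_0(u_j)$. Then
$$\Omega_j+\kappa_j^2=(1-r_j)\big(L+(W+W_0)+Q\big),$$
and the monotonicity hypotheses follow from (3) and (9). No commutativity of $L$ and $W$ is needed.

The number $y_j=\tau_j\kappa_j/2$ satisfies $y_j^2=x_j/[(1+x_j)(1-r_j)]$, where $x_j=x(u_j)$. Thus $y_j<1$ and $y_j^2/(1-y_j^2)=x_j/\delta(u_j)$, so that
$$\ln g_j=2\,\mathrm{arsinh}\sqrt{x_j/\delta(u_j)}\le2\ell\sqrt{U_0/\delta}\;u_j^{-1/3}.$$
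The midpoint rule underestimates the integral of a convex function, and $1-r_j\ge\delta$. Therefore
$$\ln g\le\frac{S(V_n)-S(V_m)}{\sqrt\delta},\qquad \sum_j\tau_j\le\frac1\delta\ln\frac{V_n}{V_m}.$$
This proves (7).

**Local stability.** Suppose $\|\psi_m\|,\|\psi_{m+1}\|\le1$. Then (10) and (11) give $\|\pi_m\|\le14u_m/(3\ell)$. Over $K$ steps, $\sum\tau_j\le2\ell K/(\delta u_m)$. Hence
$$\|\psi_{m+K}\|\le g\Big(1+\frac{28K}{3\delta}\Big).$$
At fixed $K$, $g\to1$ as $m\to\infty$, also in Bianchi IX. This completes (i).

**Convergence.** The difference $(\Psi-\psi,\Pi-\pi)$ vanishes initially and solves (13) with the sources $R_j,R'_j$. Step $j$ adds to the homogeneous evolution the vector
$$\big(1+\tfrac14\tau_j^2\Omega_j\big)^{-1}\big(R_j+\tfrac12\tau_jR'_j,\ \ R'_j-\tfrac12\tau_j\Omega_jR_j\big).$$
For small $\ell$ the inverse has norm at most 2, so this vector is $O(\ell^3)$ by (14). By (7), its contribution to $\Psi-\psi$ stays $O(\ell^3)$ up to $V_b$. There are $O(1/\ell)$ steps, so the total error is $O(\ell^2)=O(\Delta)$. This proves (ii).

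### D. Absence of singularities

In $(\hat H\psi)_n$ the coefficients of $\psi_{n+1}$ and $\psi_{n-1}$ are $-|u|(1+Y)/(4\ell^2)$, evaluated at $u_n$ and $u_{n-1}$ respectively. Matter has dropped out of them. By (10) they are boundedly invertible for every $u\ne0$. There are two cases.

- If $V_0\notin\ell\mathbb Z$, no $V_n$ or $u_n$ vanishes. Two consecutive slices determine a unique solution on the whole lattice. It continues through the classical singularity to the opposite orientation and has finite norm on each slice.
- If $V_0\in\ell\mathbb Z$, the two orientations decouple. On each side the slice of smallest volume is free and determines the solution.

Let $\hat H_g$ be (6) with $r=0$. Direct calculation gives
$$D^*|u|D+M^*|u|M=\bar V:=\max(|V|,\ell).$$
Since $-1\le Y\le\frac{11}3$, we obtain $-\frac{11}3\bar V\le\ell^2\hat H_g\le\bar V$. The energy density, represented through the constraint by
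$$\hat\rho=\frac3{8\pi G}\,\bar V^{-1/2}\hat H_g\bar V^{-1/2},$$
therefore lies between $-\frac{11}3\rho_c$ and $\rho_c$. This completes the proof of Theorem 1.

### E. Quantization choices

Two choices in (6) depart from [4–6]. The first is to place shear and curvature, in bounded form, between two factors of $\cos b$. For the classical function corresponding to (6), the constraint gives $(1+Y)\cos^2b=1-r$, and Hamilton's equation gives $\ell\dot V/3V=(1+Y)\sin b\cos b$. Thus
$$\Big(\frac{\ell\dot V}{3V}\Big)^2=(Y+r)(1-r).$$
Matter causes a bounce at $\rho=\rho_c$, whatever the shear and curvature. In contrast to [4], shear alone causes none.

The second choice is the refinement (5). Its edges have physical lengths between $\frac12\sqrt\Delta$ and $2\sqrt\Delta$. For $\vartheta=\vartheta_I-\vartheta_J$, it replaces $\vartheta^2$ in (2) by $\vartheta^2-\vartheta^4/12+O(\vartheta^6)$. Dependence on the fiducial cell first appears at sixth order, and it is periodic in $\log_2V$.

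One might prefer edges of exactly fixed length. We now show that this conflicts with stability, already in vacuum Bianchi I.

The holonomy $e^{i\vartheta_I}$ of [4] takes $V$ to $V+\ell$ and translates $\beta$ by a fixed vector times $s(V)=\ln(1+\ell/V)$. We also allow $s(V)=\ell/V$, which covers the use of $L_\eta$ in place of (5). Put $s_j=s(V_0+j\ell)$. Products of such holonomies lead to equations
$$\sum_{\sigma=-d}^dA_n^\sigma\psi_{n+\sigma}=0,\qquad A_n^\sigma=\sum_\alpha c^\sigma_\alpha(n)\,T\Big(\sum_{l=-R}^Rs_{2n+l}\,y_{\alpha l}\Big).\tag{15}$$
Here the sum over $\alpha$ is finite and the $y_{\alpha l}\in P$ are fixed. We assume that, after a common normalization, the numbers $c^\sigma_\alpha(n)$ converge as $n\to\infty$. Constraints made of finitely many improved holonomies are studied from a different viewpoint in [16].

Replace the coefficients by their limits and the translations by $\exp(i\sum_l\theta_l\cdot y_{\alpha l})$, with $\theta_l\in P$. This defines functions $A^\sigma(\theta_{-R},\dots,\theta_R)$ and a symbol
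$$F(\xi,\theta)=\sum_\sigma A^\sigma(\theta,\dots,\theta)e^{i\sigma\xi}.$$

**Theorem 2.** *Assume that*

*(a) each $A^\sigma$ is invariant under permutations of the three spatial axes;*

*(b) $A^d(0)\ne0$;*

*(c) $F$ is real and $F=-\xi^2+c|\theta|^2+O(|\xi|^3+|\theta|^3)$ with $c>0$.*

*Then there are $N\in\mathbb N$ and $\Lambda_*>1$ such that, for every $V_0$ and every $p\in\mathbb N$,*
$$\liminf_{m\to\infty}\mathcal A(m,pN)\ge\Lambda_*^{\,p}.$$
*In particular, (15) is not locally stable.*

Condition (c) is the continuum approximation, and (4) corresponds to $c=8/3$. The constraint of [4] satisfies (a)–(c) with $d=1$. Its symbol is proportional to $\sum_{I\ne J}\sin(\frac\xi2+2\theta_I)\sin(\frac\xi2+2\theta_J)$.

The mechanism is parametric resonance, which also causes ill-posedness of wave equations with rapidly varying coefficients [17]. A wave $e^{ik\cdot\beta}$ sees the phases $\theta_j=s_jk$. We first find a resonant sequence of phases and then realize it by a choice of $k$.

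*Proof. Step 1: a resonant sequence.* Fix a unit vector $e\in P$. By (c), for small $a>0$ the function $F(\cdot,ae)$ has exactly two zeros in a fixed neighbourhood of $0$. They are real, and
$$\xi_\pm=\pm\sqrt c\,a+O(a^2),\qquad F'_\pm:=\partial_\xi F(\xi_\pm,ae)=\mp2\sqrt c\,a+O(a^2).$$
For large $N$, choose $a$ of order $1/N$ with $\xi_+-\xi_-=2\pi/N$, and set
$$\theta_j^*=\big(a+\varepsilon\cos(\pi j/N)\big)e.$$
The scalar equation with coefficients $A^\sigma(\theta^*_{2n-R},\dots,\theta^*_{2n+R})$ has period $N$ in $n$. By (b) it has a $2d\times2d$ monodromy matrix $\mathcal M_\varepsilon$, which stays bounded as $\varepsilon\to0$. We claim that, for fixed large $N$ and small $\varepsilon>0$, this matrix has an eigenvalue of modulus $\Lambda_*>1$.

Insert
$$\psi_n=\sum_{j=-2d}^{2d+1}\phi_j\,e^{i(\xi_-+\varepsilon z+2\pi j/N)n},$$
with $z$ in a fixed complex disc. Expand the coefficients of the equation in Fourier series in the variable $2\pi n/N$. The equation then acts on the amplitudes $\phi_j$ through a matrix $B$ with
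$$B_{j'j}=O\big((C\varepsilon)^{|j'-j|}\big),\qquad B_{jj}=F(\xi_-+\varepsilon z+2\pi j/N,\,ae)+O(\varepsilon^2).$$

No non-zero vector in $P$ is permutation invariant. By (a), the gradients of the $A^\sigma$ therefore vanish at the origin, and are $O(a)$ at $(ae,\dots,ae)$. In the terms of first order in $\varepsilon$, the phase factors $e^{\pm i\pi l/N}$ and $e^{i\sigma\xi_\pm}$ are $1+O(a)$. It follows that $B_{01}=\varepsilon G_1+O(\varepsilon^2)$ and $B_{10}=\varepsilon G_2+O(\varepsilon^2)$, with
$$G_{1,2}=\tfrac12\partial_aF(0,ae)+O(a^2)=ca+O(a^2).$$

For large $N$, the diagonal entries with $-2d\le j\le2d+1$ and $j\ne0,1$ stay away from zero as $\varepsilon\to0$. Solve these rows by a Neumann series, with $|\phi_0|^2+|\phi_1|^2=1$. This gives $\phi_j=O(\varepsilon^{\mathrm{dist}(j,\{0,1\})})$. The rows $0$ and $1$, divided by $\varepsilon$, become
$$\left[\begin{pmatrix}F'_-z&G_1\\G_2&F'_+z\end{pmatrix}+O(\varepsilon)\right]\begin{pmatrix}\phi_0\\\phi_1\end{pmatrix}=0.$$
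At $\varepsilon=0$ the determinant has simple zeros at $z=\pm\frac i2\sqrt c\,(1+O(a))$. By Hurwitz's theorem, for small $\varepsilon$ there is a solution with $\mathrm{Im}\,z\le-\sqrt c/4$.

The rows outside $-2d\le j\le 2d+1$ leave a residual $O(\varepsilon^{2d+1})$. Also $\psi_{n+N}=\mu\psi_n$, with $|\mu|\ge1+c'\varepsilon$ for some $c'>0$. The vector $v$ of initial values of $\psi$ thus satisfies
$$\|(\mathcal M_\varepsilon-\mu)v\|=O(\varepsilon^{2d+1}).$$
It is bounded away from zero, since to leading order $\psi$ is a combination of two distinct exponentials. If all eigenvalues of $\mathcal M_\varepsilon$ had modulus at most one, Cramer's rule would give $\|(\mathcal M_\varepsilon-\mu)^{-1}\|=O(\varepsilon^{-2d})$. Then $\|v\|=O(\varepsilon)$, a contradiction. This proves the claim. Fix such an $\varepsilon$.

*Step 2: realization by a plane wave.* A window of $pN$ steps starting at $m$ involves the numbers $s_{2m+j}$ for $j$ in a fixed finite set. Let $y$ run over the vectors $y_{\alpha l}$, and define
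$$\mathcal G(\theta)=\sum_{j,y}\big|e^{i\theta_j\cdot y}+e^{i\theta^*_j\cdot y}\big|^2 .$$
This trigonometric polynomial is maximal exactly when all its phases agree with those of $\theta^*$.

Suppose that $Y_j\in P$ are not all zero. The function $V\mapsto\sum_js(V+j\ell)Y_j$ is analytic at infinity. It is not identically zero, because its last non-zero term has a singularity shared by no other term. Hence $\sum_js_{2m+j}Y_j\ne0$ for all large $m$.

Apply this to the finitely many frequencies of a fixed power $\mathcal G^q$. For large $m$, the mean of $\mathcal G^q\big((s_{2m+j}k)_j\big)$ over $k\in P$ equals the mean of $\mathcal G^q$ over independent $\theta_j$. The $q$-th root of the latter mean tends to $\max\mathcal G$ as $q\to\infty$. Consequently there are $k_m\in P$ with
$$e^{is_{2m+j}k_m\cdot y}\to e^{i\theta_j^*\cdot y}\qquad\text{for all }j,y .$$

The transfer matrix of (15) across the window, at wave vector $k_m$, therefore converges to the $p$-th power of a monodromy matrix from Step 1. That power has norm at least $\Lambda_*^p$.

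Finally, the Fourier transform identifies $\mathcal K$ with $L^2$ of either $P$ or its Bohr compactification. In both cases the transfer matrix is continuous near $k_m$, and every neighbourhood of $k_m$ has positive measure. Data supported in a small neighbourhood give normalizable solutions whose amplification is arbitrarily close to the norm of that matrix. ∎

The refinement (5) escapes Theorem 2 because its steps are integer multiples of one another. This is what makes $L(V)$ monotone for every wave vector.

## IV. Bianchi IX Behavior

In vacuum, (7) does not contain the area gap. It therefore passes to the limit (8). The logarithm cannot be improved, since $\Psi=\ln(V/V_m)$ is the long-wavelength limit of Bianchi I solutions of (4).

For Bianchi IX on the whole three-sphere, $n^I=(16\pi^2)^{1/3}$. Writing $V=2\pi^2a_0^3$ and restoring units gives
$$S=\frac{3\pi a_0^2}{4G\hbar}.$$
This is the tunnelling exponent of the closed Friedmann model. We show that it is optimal in the anisotropic model as well.

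Use $S$ as time in the vacuum equation (4), and put $\Psi=e^{\lambda S}\chi$ with $0<\lambda<1$. Then
$$\chi''+\Big(2\lambda+\frac1S\Big)\chi'+Z(S)\chi=0,\qquad Z=\lambda^2+\frac\lambda S+\frac U{U_0}-\frac3{2S^2}\nabla_\beta^2 .$$
The damping is positive and $Z$ is non-increasing in $S$. Hence $\mathcal E=\|\chi'\|^2+\langle\chi,Z\chi\rangle$ is non-increasing.

Choose a smooth bump $\chi$ supported near the minimum $U=-U_0$, where $\lambda^2+U/U_0<0$, and set $\chi'=0$. If these data are imposed at a sufficiently large time $S_0$, then $\mathcal E(S_0)<0$. Since $Z\ge-1$, it follows that
$$\|\Psi(S)\|^2\ge|\mathcal E(S_0)|\,e^{2\lambda S}\qquad(S\ge S_0).$$
Thus no quantization converging to (4) in the sense of (8) can satisfy a bound of the form (7), uniformly in $\Delta$, with $S$ replaced by a smaller multiple of $S$. At the level of the exponent, the discreteness in (6) adds no growth to that of the continuum theory.

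## V. Conclusions

The three requirements of [1] can be met simultaneously for all diagonal class A models, and in a stronger form. Local stability is replaced by the global estimate (7), whose vacuum rates are optimal. The formal continuum approximation is replaced by the convergence result (8). The evolution is regular at the classical singularity, and the density is bounded. By Theorem 2, the exact improved dynamics is not locally stable under the hypotheses (a)–(c), whatever the order of the equation.

The results have limits. The operator (6) is selected by these criteria and is not derived from the full theory. It retains a mild periodic dependence on the fiducial cell, and its effective dynamics has no shear-driven bounce. Matter enters through a function $\rho(V)$, which excludes a scalar field with a non-constant potential. The convergence estimate is for finite ranges of the volume. Finally, Theorem 2 concerns evolution in the volume. It does not exclude a unitary evolution in a matter clock, where the inner product may remove the growing solutions.
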